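\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Hodge classes beyond the stable range]{Hodge classes on $\M_g$ beyond the stable range via Faber's intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relations among the Chern classes of the Hodge bundle on the moduli space $\M_g$ of smooth curves. By homological stability, all relations in codimension at most $g/3$ follow from Mumford's relation. We extend this range to $(1/2-o(1))g$. Equivalently, the Torelli map is injective on rational cohomology in degrees up to $(1-o(1))g$. We also prove that $\ch_5,\ch_7,\ch_9,\dots$ satisfy no relation in codimension at most $(2g-3)/3$, and that the ring of all Hodge classes has asymptotically the largest possible dimension up to codimension $(2/3-o(1))g$. The constant $2/3$ is optimal for Faber's pairing.
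\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hodge bundle on $\M_g$ is pulled back under the Torelli map from the moduli space $\A_g$ of principally polarized abelian varieties. Mumford~\cite{Mum83} showed that its Chern character on $\M_g$ is given by
\begin{equation}\label{eq:mumford}
\ch_{2i}=0,\qquad \ch_{2i-1}=\frac{B_{2i}}{(2i)!}\,\kappa_{2i-1},\qquad i\geq 1.
\end{equation}
Thus the Hodge classes $\lambda_i$ generate the same subring $\Lambda^*_g$ of the tautological ring $R^*(\M_g)$ as the odd $\kappa$-classes. On $\A_g$ the corresponding ring is completely known: by van der Geer~\cite{vdG99}, its relations are generated by Mumford's relation $\ch_{2i}=0$ and by $\lambda_g=0$. It is an open problem to find the further relations that appear on $\M_g$, that is, the kernel of
\begin{equation}\label{eq:map}
\Q[\kappa_1,\kappa_3,\kappa_5,\dots]_d\longrightarrow R^d(\M_g).
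\end{equation}

For $d\leq g/3$ there are no relations among the $\kappa$-classes at all. This follows from the independence theorem of Miller and Morita~\cite{Mil86,Mor87} and from Harer stability~\cite{Har85} in the range of Boldsen~\cite{Bol12}. For $d\geq g-1$ the target of~\eqref{eq:map} vanishes, by Looijenga~\cite{Loo95}. The Faber--Zagier relations, see~\cite{PPZ15}, start immediately above $g/3$, so an argument based on stability cannot go further. We know of no earlier proof of the injectivity of~\eqref{eq:map} in a range of slope greater than $1/3$. A recent account of the tautological ring is~\cite{Lar26}.

In this paper we prove that~\eqref{eq:map} is injective for $d\leq(1/2-\epsilon)g$ once $g$ is large (theorem~\ref{thm:half}). It follows that
\[
H^k(\A_g;\Q)\longrightarrow H^k(\M_g;\Q)
\]
is injective for $k\leq(1-o(1))g$. Asymptotically, this is the whole range $k<g$ in which Borel's theorem computes the cohomology of $\A_g$.

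We then go up to twice the stable range. We show that for $3d\leq 2g-3$ every non-zero element of the kernel of~\eqref{eq:map} involves $\kappa_1$ or $\kappa_3$ (corollary~\ref{cor:free}). We also show that the kernel occupies a fraction tending to zero of the source, as long as $2g/3-d$ is large compared with $\sqrt g\log g$ (theorem~\ref{thm:dimension}).

All these classes are detected by Faber's $\lambda_g\lambda_{g-1}$-pairing, and for this pairing the threshold $2g/3$ is sharp. We do not determine the exact degree of the first relation in $\Lambda_g^*$. Nor does the sharpness for the pairing give an upper bound for $\Lambda_g^*$ itself, since Pixton~\cite{Pix26} has shown that the pairing can be degenerate.

The main geometric input is Faber's formula for the intersection numbers in degree $g-2$. It turns the problem into a question on polynomials in certain explicit power series. We construct two families of such polynomials, one by the residue theorem on a conic and one by interpolation. Mumford's relation enters the first construction as the equation $t(z)t(-z)=1$, which we combine with a theorem of Harris and Sibuya on linear differential equations.

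\subsection{Organization of the paper}
Section~\ref{sec:faber} rewrites Faber's formula as a generating series. Section~\ref{sec:half} proves the injectivity below $g/2$, using a lemma on common zeros that is established in section~\ref{sec:zeros}. Section~\ref{sec:twothirds} treats the degrees up to $2g/3$, and section~\ref{sec:dimension} contains the resulting dimension estimates.

\section{Faber's intersection numbers}\label{sec:faber}

In this section we produce linear functionals on $R^d(\M_g)$ from polynomials in a sequence of power series.

Throughout, $g\geq 3$, and $R^*(\M_g)\subset H^{2*}(\M_g;\Q)$ is the subring generated by the $\kappa$-classes, with $\deg\kappa_e=e$. Independence in this ring implies independence in the Chow ring. We write $(a)_n=a(a+1)\cdots(a+n-1)$, and $[x^n]$ denotes the coefficient of $x^n$.

\subsection{The pairing}
The class $\lambda_g\lambda_{g-1}$ pulls back to zero on the normalization of each boundary divisor of $\oM_g$. A class on $\oM_g$ that vanishes on $\M_g$ is a sum of pushforwards from these normalizations~\cite[corollaire~8.2.8]{Del74}. Hence integration against $\lambda_g\lambda_{g-1}$ defines a linear functional on $R^{g-2}(\M_g)$. We extend it by zero to the other degrees.

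For $e_1,\dots,e_m\geq1$, the multi-index $\kappa$-class is
\[
\kappa_{e_1,\dots,e_m}=\sum_{\sigma\in S_m}\ \prod_{c\text{ cycle of }\sigma}\kappa_{\sum_{i\in c}e_i}.
\]
Faber's formula states that, for $e_1+\dots+e_m=g-2$,
\[
\int_{\oM_g}\kappa_{e_1,\dots,e_m}\lambda_g\lambda_{g-1}
=c_g\,\frac{(2g-3+m)!}{\prod_i(2e_i+1)!!},
\]
where $c_g\neq0$ depends only on $g$. It was conjectured in~\cite{Fab99} and follows from~\cite{GP98,Giv01}; see also~\cite{LX09,BS11}. We rescale the functional and denote it by $\langle\,\cdot\,\rangle$, so that
\begin{equation}\label{eq:faber}
\langle\kappa_{e_1,\dots,e_m}\rangle=\frac{(2g-2)_m}{\prod_i(3/2)_{e_i}}.
\end{equation}
We say that a polynomial $P$ of degree $d$ in the $\kappa$-classes is \emph{detected} if $\langle PQ\rangle\neq0$ for some $Q\in R^{g-2-d}(\M_g)$. A detected polynomial is non-zero in $R^d(\M_g)$.

\subsection{Generating series}
Let $s_1,s_2,\dots$ be variables with $\deg s_e=e$, and put
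\[
t(z)=\sum_{e\geq0}t_ez^e=\exp\Big(-\sum_{e\geq1}s_ez^e\Big),\qquad
\Omega(t)=\exp\Big(\sum_{e\geq1}s_e\kappa_e\Big).
\]
Then $\Q[t_1,t_2,\dots]=\Q[s_1,s_2,\dots]$ and $\Omega(tt')=\Omega(t)\Omega(t')$. For $j\geq0$ define
\[
W_j(x)=\sum_{e\geq0}\frac{t_ex^e}{(3/2)_{e+j}},\qquad
J_j(x)=(3/2)_j\,\frac{W_j(x)}{W_0(x)}=1+O(x).
\]
The coefficient of $x^d$ in each of these series is homogeneous of degree $d$ in the $s_e$. The series do not depend on $g$.

\begin{lemma}\label{lem:series}
We have $\langle\Omega(t)\rangle=[x^{g-2}]\,W_0(x)^{2-2g}$.
\end{lemma}

\begin{proof}
Since $\sum_e s_ez^e=\sum_{k\geq1}(1-t(z))^k/k$, the exponential formula for permutations gives
\[
\Omega(t)=\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{e_1,\dots,e_m\geq1}t_{e_1}\cdots t_{e_m}\,\kappa_{e_1,\dots,e_m}.
\]
By~\eqref{eq:faber},
\[
\langle\Omega(t)\rangle=[x^{g-2}]\sum_{m\geq0}\frac{(2g-2)_m}{m!}(1-W_0)^m=[x^{g-2}]\,W_0^{2-2g}.\qedhere
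\]
\end{proof}

\subsection{Test polynomials}
A \emph{test polynomial of degree $\ell$} is a homogeneous element $\Psi$ of degree $\ell$ in $\Q[X_1,X_2,\dots]$, where $\deg X_j=j$. We write $\Psi(J)$ for the series in $x$ obtained by substituting $X_j=J_j(x)$. For a polynomial $P$ in the $\kappa$-classes, $P(\partial)$ is the operator obtained by substituting $\kappa_e=\partial/\partial s_e$.

\begin{proposition}\label{prop:test}
Let $0\leq d\leq g-2$, let $\Psi$ be a test polynomial of degree $g-2-d$, and put
\[
F_\Psi=[x^d]\,W_0^{2-2g}\,\Psi(J).
\]
There is a class $Q\in R^{g-2-d}(\M_g)$ such that $\langle PQ\rangle=P(\partial)F_\Psi$ for all $P$ of degree $d$.
\end{proposition}

\begin{proof}
We may assume that $\Psi=X_{j_1}\cdots X_{j_m}$. Let $t'=1+\sum_{j\geq1}t'_jz^j$ be a second series with indeterminate coefficients. Lemma~\ref{lem:series}, applied to $tt'$, reads
\[
\langle\Omega(t)\Omega(t')\rangle=[x^{g-2}]\Big(W_0+\sum_{j\geq1}t'_jx^jW_j\Big)^{2-2g},
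\]
where the $W_j$ are formed from $t$. Take the coefficient of $t'_{j_1}\cdots t'_{j_m}$. On the right we get a non-zero rational multiple of $F_\Psi$, because the exponent $2-2g$ is negative. On the left we get $\langle\Omega(t)Q\rangle$ for a class $Q$ of degree $j_1+\dots+j_m$. After rescaling $Q$ we have $\langle\Omega(t)Q\rangle=F_\Psi$. Now apply $P(\partial)$ and set $s=0$.
\end{proof}

If $P$ involves only the $\kappa_e$ with $e$ in a set $S$, then the number $P(\partial)F_\Psi$ does not change when we set $s_e=0$ for all $e\notin S$. We use this without further comment.

\section{Injectivity in degrees below \texorpdfstring{$g/2$}{g/2}}\label{sec:half}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:half}
For every $\epsilon>0$ there is $g_0$ with the following property. If $g\geq g_0$ and $d\leq(1/2-\epsilon)g$, then every non-zero polynomial of degree $d$ in $\kappa_1,\kappa_3,\kappa_5,\dots$ is detected. In particular, the map~\eqref{eq:map} is injective.
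\end{theorem}

\begin{corollary}
For every $\epsilon>0$ and all sufficiently large $g$, the Torelli pullback $H^k(\A_g;\Q)\to H^k(\M_g;\Q)$ is injective for $k\leq(1-\epsilon)g$.
\end{corollary}

\begin{proof}
For $k\leq g-1$, the group $H^k(\A_g;\Q)=H^k(\mathrm{Sp}_{2g}(\mathbb Z);\Q)$ is the part of cohomological degree $k$ of $\Q[\ch_1,\ch_3,\dots]$. This is Borel's theorem~\cite{Bor74} in the range of~\cite[theorem~2]{Tsh19}. Apply~\eqref{eq:mumford} and theorem~\ref{thm:half}.
\end{proof}

For the rest of this section we set $s_e=0$ for even $e$. Thus $t(z)t(-z)=1$, and all series have coefficients in the graded ring $\cP=\Q[s_1,s_3,s_5,\dots]$.

\subsection{Reduction to leading coefficients}
Let $V(\ell,d)\subset\cP_d$ be the subspace of those $F$ for which some test polynomial $\Psi$ of degree $\ell$ satisfies
\[
\Psi(J)=Fx^d+O(x^{d+1}).
\]
Multiplying test polynomials, and using $J_1=1+O(x)$, we get
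\begin{equation}\label{eq:mult}
V(\ell,d)\cdot V(\ell',d')\subset V(\ell+\ell',d+d'),\qquad V(\ell,d)\subset V(\ell+1,d).
\end{equation}

\begin{lemma}\label{lem:reduction}
If $V(\ell,d)=\cP_d$ for some $\ell\leq g-2-d$, then every non-zero polynomial $P$ of degree $d$ in the odd $\kappa$-classes is detected.
\end{lemma}

\begin{proof}
Choose $F\in\cP_d$ with $P(\partial)F\neq0$. By~\eqref{eq:mult} there is a test polynomial $\Psi$ of degree $g-2-d$ with $\Psi(J)=Fx^d+O(x^{d+1})$. As $W_0(0)=1$, we have $F_\Psi=F$, and proposition~\ref{prop:test} applies.
\end{proof}

\subsection{Test polynomials that vanish to high order}
Put
\begin{equation}\label{eq:U}
\beta_e=\frac{(-1)^e\,(2e)!}{e!\,(3/2)_{2e}},\qquad
U(x)=\sum_{e\geq0}\beta_et_ex^e,\qquad
\gamma_n=[x^n]\,U(x)^{-(4n+2)}.
\end{equation}

\begin{proposition}\label{prop:conic}
For every $n\geq1$ we have $\gamma_n\in V(n+1,n)$.
\end{proposition}

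\begin{proof}
Define rational numbers $b_j$, with $b_0=1$, by
\[
\sqrt{1+\zeta}-\sqrt{1-\zeta}=\sum_{j\geq0}b_j\zeta^{2j+1}.
\]
Let $N=4n+2$, and consider the test polynomial of degree $n+1$
\[
\Psi_n=[\eta^{n+1}]\Big(1+\sum_{j\geq1}b_j\eta^jX_j\Big)^{-N}.
\]
With $T(\eta,x)=\sum_{j\geq0}b_j(3/2)_j\,\eta^jW_j(x)$, we have $\Psi_n(J)=W_0^N\,[\eta^{n+1}]T^{-N}$. So it suffices to prove
\begin{equation}\label{eq:claim}
[\eta^{n+1}x^k]\,T^{-N}=
\begin{cases}
0,&0\leq k<n,\\
-2^{-N}\gamma_n,&k=n.
\end{cases}
\end{equation}

\emph{Step 1: a formula for $T$.}
Let $C$ be the projective closure of the conic $v^2+w^2=2$, and let $\zeta=v^2-1=1-w^2$. The function $\zeta$ has simple zeros at the four points $(\pm1,\pm1)$. Near $(1,1)$ we have $v=\sqrt{1+\zeta}$ and $w=\sqrt{1-\zeta}$. Define
\[
p_e(v)=\frac1{e!}\int_0^v\big((v^2-1)^2-(u^2-1)^2\big)^e\,du .
\]
This is an odd polynomial of degree at most $4e+1$. We have $p_0(v)=v$, and $dp_e=p_{e-1}\,d\big((v^2-1)^2\big)$ for $e\geq1$. Moreover $p_e(1)=\beta_e$, because $\int_0^1(1-u^2)^m\,du=m!/(3/2)_m$.

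On $C$ we have $(v^2-1)^2=(w^2-1)^2=\zeta^2$. Hence, near $(1,1)$,
\[
p_e(v)-p_e(w)=\int_0^\zeta\big(p_{e-1}(v)-p_{e-1}(w)\big)\,2\zeta\,d\zeta .
\]
Induction on $e$ gives
\[
p_e(v)-p_e(w)=\sum_{j\geq0}b_j\,\frac{(3/2)_j}{(3/2)_{e+j}}\,\zeta^{2e+2j+1}.
\]
Therefore the series $y(v)=\sum_{e\geq0}t_ex^ep_e(v)$ satisfies
\begin{equation}\label{eq:y}
y(v)-y(w)=\zeta\,T(\zeta^2,x\zeta^2)\quad\text{near }(1,1),\qquad y(\pm1)=\pm U(x).
\end{equation}

\emph{Step 2: a rational differential.}
For $0\leq k\leq n$ put
\[
\omega_k=\zeta^{2(n-k)}\,[x^k]\big(y(v)-y(w)\big)^{-N}\,\frac{d\zeta}{\zeta}.
\]
Since $2(n-k)-N=-2(n+1+k)$, equation~\eqref{eq:y} gives
\[
\Res_{(1,1)}\omega_k=[\eta^{n+1}x^k]\,T^{-N}.
\]
The quotient $(p_e(v)-p_e(w))/(v-w)$ is a polynomial of degree at most $4e$, equal to $1$ for $e=0$. It follows that
\[
[x^k]\big(y(v)-y(w)\big)^{-N}=\frac{R_k(v,w)}{(v-w)^N},
\]
where $R_k$ is a polynomial of degree at most $4k$ in $v,w$. Thus $\omega_k$ is a rational differential on $C$ with coefficients in $\cP_k$.

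\emph{Step 3: the residues.}
At each of the two points at infinity, $v$, $w$ and $v-w$ have simple poles and $\zeta$ has a double pole. So $\zeta^{2(n-k)}R_k/(v-w)^N$ vanishes there to order at least $N-4(n-k)-4k=2$, and $\omega_k$ is regular at infinity. The possible poles of $\omega_k$ are therefore $\pm(1,1)$ and, only when $k=n$, the points $\pm(1,-1)$.

As $y$ is odd and $N$ is even, $\omega_k$ is invariant under $(v,w)\mapsto(-v,-w)$. Its residues at opposite points are thus equal. For $k<n$ the residue theorem gives $\Res_{(1,1)}\omega_k=0$. For $k=n$ it gives
\[
\Res_{(1,1)}\omega_n=-\Res_{(1,-1)}\omega_n=-[x^n]\big(2U(x)\big)^{-N}.
\]
This proves~\eqref{eq:claim}.
\end{proof}

\begin{remark}
For example, $\Psi_1=\frac{21}{64}(X_1^2-X_2)$ and $\Psi_1(J)=-\frac1{20}t_1x+O(x^2)$, in agreement with $\gamma_1=\frac{16}5t_1$. The quartic $(v^2-1)^2$ is the deformation of the $A_3$ singularity behind one of the families of $4$-spin relations in~\cite{PPZ19}. Those relations are not needed here.
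\end{remark}

\subsection{Reduction to short products}
By~\eqref{eq:mult} and proposition~\ref{prop:conic}, a product of $r$ of the $\gamma_n$ of total degree $d$ lies in $V(d+r,d)$. We have to show that products with $r=o(d)$ span $\cP_d$. This rests on the next lemma, which is proved in section~\ref{sec:zeros}.

\begin{lemma}\label{lem:zeros}
Let $t\in1+z\C[[z]]$ satisfy $t(z)t(-z)=1$. If the numbers $\gamma_n$ defined by~\eqref{eq:U} vanish for all large $n$, then $t=1$.
\end{lemma}

\begin{proposition}\label{prop:short}
For every integer $K\geq1$ there is a constant $C_K$ such that, for all $d$, the space $\cP_d$ is spanned by products of at most $d/K+C_K$ of the elements $\gamma_n$.
\end{proposition}

\begin{proof}
For odd $n$, the element $\gamma_n$ equals $(4n+2)\beta_ns_n$ plus a polynomial in the $s_e$ with $e<n$. Since $\beta_n\neq0$, the $\gamma_n$ with odd $n$ generate $\cP$.

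Let $I\subset\cP$ be the ideal generated by all $\gamma_n$ with $n\geq K$, both even and odd. The graded algebra $\cP/I$ is generated by the finitely many $\gamma_n$ with $n<K$. By lemma~\ref{lem:zeros}, its only complex point is $s=0$. By the Nullstellensatz it is finite-dimensional. Choose $C_K$ so that it vanishes in degrees greater than $C_K$.

We argue by induction on $d$. If $d\leq C_K$, every monomial of degree $d$ in the $\gamma_n$ has at most $C_K$ factors. If $d>C_K$, then $\cP_d=\sum_{K\leq n\leq d}\gamma_n\cP_{d-n}$. By induction, this space is spanned by products with at most $1+(d-K)/K+C_K=d/K+C_K$ factors.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:half}]
By proposition~\ref{prop:short}, we have $V(\ell,d)=\cP_d$ for $\ell=\lfloor d+d/K+C_K\rfloor$. So lemma~\ref{lem:reduction} applies whenever
\[
(2+1/K)\,d+C_K\leq g-2.
\]
Choose $K$ with $(2+1/K)(1/2-\epsilon)<1$. For large $g$ the inequality then holds for all $d\leq(1/2-\epsilon)g$.
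\end{proof}

\section{Absence of common zeros}\label{sec:zeros}

In this section we prove lemma~\ref{lem:zeros}. A formal power series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with polynomial coefficients. We use two standard facts~\cite[section~6.4]{Sta99}: algebraic series are D-finite, and the coefficientwise product of two D-finite series is D-finite. We also need the following result.

\begin{theorem}[Harris--Sibuya~\cite{HS85}]\label{thm:HS}
Let $f\in\C[[z]]$ with $f(0)\neq0$. If $f$ and $1/f$ are both D-finite, then $f'/f$ is algebraic over $\C(z)$.
\end{theorem}

\begin{proof}[Proof of lemma~\ref{lem:zeros}]
Let $X(\xi)$ be the compositional inverse of $\xi=xU(x)^4$. Lagrange inversion gives, for $n\geq1$,
\[
[\xi^n]\,U(X(\xi))^{-2}=\frac1n\,[x^{n-1}]\,(U^{-2})'\,U^{-4n}=\frac{\gamma_n}{2n+1}.
\]
By assumption, $U(X(\xi))^{-2}$ is thus a polynomial $h(\xi)$. Substituting back, we get
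\begin{equation}\label{eq:algebraic}
U(x)^2\,h\big(xU(x)^4\big)=1.
\end{equation}
In particular $U$ is algebraic, and hence D-finite.

The ratio
\[
\frac{\beta_{e+1}}{\beta_e}=-\frac{e+1/2}{(e+3/4)(e+5/4)}
\]
is a rational function of $e$, so $\sum_e z^e/\beta_e$ is D-finite. The series $t$ is the coefficientwise product of this series and $U$, so it is D-finite. Then $1/t(z)=t(-z)$ is D-finite as well. By theorem~\ref{thm:HS}, the power series $t'/t$ is algebraic, and therefore convergent. It follows that $t$ has a positive radius of convergence.

Since $\beta_{e+1}/\beta_e\to0$, the series $U=\sum_e\beta_et_ex^e$ is then an entire function. An entire algebraic function is a polynomial. By~\eqref{eq:algebraic}, this polynomial divides $1$. Hence $U=1$ and $t=1$.
\end{proof}

\begin{remark}
The equation $t(z)t(-z)=1$ cannot be dropped. Without it the $\gamma_n$ are free generators of $\Q[s_1,s_2,\dots]$, and $\gamma_1^d$ is not a combination of shorter products. The argument of section~\ref{sec:half} then gives only the range $3d\leq g-2$, which is consistent with the Faber--Zagier relations.
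\end{remark}

\section{Independence in degrees up to \texorpdfstring{$2g/3$}{2g/3}}\label{sec:twothirds}

In this section we prove an explicit criterion that holds in every genus. The \emph{length} of a monomial in the $\kappa$-classes is its number of factors.

\begin{theorem}\label{thm:criterion}
Let $S=\{e_1<e_2<\cdots\}$ be a set of positive integers, and let $P$ be a non-zero polynomial of degree $d$ in the $\kappa_e$ with $e\in S$. Suppose that one of the monomials of maximal length in $P$, say $\kappa_{e_{j_1}}\cdots\kappa_{e_{j_r}}$, satisfies
\begin{equation}\label{eq:criterion}
d+\sum_{i=1}^r(j_i+1)\leq g-2.
\end{equation}
Then $P$ is detected.
\end{theorem}

Note that~\eqref{eq:criterion} involves the positions $j_i$ of the indices in $S$. For the set of odd numbers these are about half of the indices themselves.

We make the pairing triangular by prescribing the zeros of its coefficients. Zeros of explicit coefficients are used in this way for relations, and hence for upper bounds, in~\cite{KLLS18}. Ordering $\kappa$-monomials by length is a standard device, see for instance~\cite{Pan12}. In the next lemma and in the proof of the theorem we set $s_e=0$ for $e\notin S$, and $\mathfrak m$ denotes the ideal generated by the remaining $s_e$. Congruences between series in $x$ are understood coefficientwise.

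\begin{lemma}\label{lem:interpolation}
For every index $m$ there is a test polynomial $\Phi_m$ of degree $m+1$ such that
\[
\Phi_m(J)\equiv\sum_{i\geq m}a_{m,i}\,s_{e_i}x^{e_i}\pmod{\mathfrak m^2},\qquad a_{m,i}\in\Q,\quad a_{m,m}\neq0.
\]
\end{lemma}

\begin{proof}
We have $t_e\equiv-s_e$ modulo $\mathfrak m^2$ for $e\geq1$, and $(3/2)_{e+j}=(3/2)_e\,(e+3/2)_j$. Hence
\[
J_j\equiv1+\sum_{e\in S}h_j(e)\,\frac{s_ex^e}{(3/2)_e},\qquad
h_j(e)=1-\frac{(3/2)_j}{(e+3/2)_j}.
\]
For $2\leq j\leq m+1$, the test polynomial $X_jX_1^{m+1-j}-X_1^{m+1}$ has degree $m+1$, and its value at $J$ is congruent to
\[
\sum_{e\in S}\big(h_j(e)-jh_1(e)\big)\frac{s_ex^e}{(3/2)_e}.
\]

Regard $h_j$ as a rational function of $e$. Then $h_j(0)=0$ and $h_j(-1)=-2j$, so $h_j-jh_1$ vanishes at $0$ and at $-1$. It therefore lies in the $m$-dimensional space
\[
\left\{\frac{e(e+1)f(e)}{(e+3/2)_{m+1}}\ :\ f\in\Q[e],\ \deg f\leq m-1\right\}.
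\]
The $m$ functions $h_j-jh_1$ are linearly independent, because $h_j$ has a pole at $-j-1/2$ and $h_1,\dots,h_{j-1}$ do not. So they form a basis of this space. Let $\Phi_m$ be the combination of the above test polynomials that corresponds to $f(e)=(e-e_1)\cdots(e-e_{m-1})$. The resulting rational function vanishes at $e_1,\dots,e_{m-1}$ and not at $e_m$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:criterion}]
By~\eqref{eq:criterion}, there is $b\geq0$ such that $\Psi=X_1^b\,\Phi_{j_1}\cdots\Phi_{j_r}$ has degree $g-2-d$. Since $W_0\equiv J_1\equiv1$ modulo $\mathfrak m$, we have
\[
W_0^{2-2g}\,\Psi(J)\equiv\prod_{k=1}^r\ \sum_{i\geq j_k}a_{j_k,i}\,s_{e_i}x^{e_i}\pmod{\mathfrak m^{r+1}}.
\]
The lowest power of $x$ in this product has exponent $e_{j_1}+\dots+e_{j_r}=d$. Thus
\[
F_\Psi\equiv a\,s_{e_{j_1}}\cdots s_{e_{j_r}}\pmod{\mathfrak m^{r+1}},\qquad a\neq0.
\]
The operator $P(\partial)$ has order $r$, so the terms in $\mathfrak m^{r+1}$ do not contribute to the number $P(\partial)F_\Psi$. This number is therefore a non-zero multiple of the coefficient of $\kappa_{e_{j_1}}\cdots\kappa_{e_{j_r}}$ in $P$. Proposition~\ref{prop:test} completes the proof.
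\end{proof}

\begin{corollary}\label{cor:free}
A non-zero polynomial of degree $d\geq1$ is detected in each of the following cases:
\begin{enumerate}
\item it is a polynomial in $\kappa_5,\kappa_7,\kappa_9,\dots$ and $3d\leq2g-3$;
\item it is a polynomial in $\kappa_3,\kappa_5,\kappa_7,\dots$ and $5d\leq3g-6$;
\item it is a polynomial in $\kappa_1,\kappa_3,\kappa_5,\dots$ whose monomials have length at most $(2g-4-3d)/3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the three cases, $j+1$ equals $(e_j-1)/2$, $(e_j+1)/2$ and $(e_j+3)/2$, respectively. So~\eqref{eq:criterion} becomes
\[
3d-r\leq2g-4,\qquad 3d+r\leq2g-4,\qquad 3d+3r\leq2g-4.
\]
In the first case $r\geq1$, and in the second case $r\leq d/3$.
\end{proof}

\begin{remark}
The criterion is not limited to Hodge classes. For $S=\{2,3,4,\dots\}$ it shows that every relation among the $\kappa$-classes in degree at most $(g-2)/2$ involves $\kappa_1$.
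\end{remark}

\section{Dimension estimates for \texorpdfstring{$\Lambda_g^*$}{the Hodge ring}}\label{sec:dimension}

Let $p(d)$ be the number of partitions of $d$, and let $q(d)$ be the number of partitions of $d$ into odd parts. Denote by $\rho_g^d$ the rank of the pairing $\Lambda_g^d\times R^{g-2-d}(\M_g)\to\Q$. Then
\[
\rho_g^d\leq\dim\Lambda_g^d\leq q(d).
\]

\begin{theorem}\label{thm:dimension}
There is an absolute constant $C$ such that the following holds for all $g\geq3$ and $d\geq2$.
\begin{enumerate}
\item If $3d<2g-4$, then
\[
\dim\Lambda_g^d\ \geq\ \rho_g^d\ \geq\ q(d)\left(1-\frac{C\sqrt d\,\log d}{2g-4-3d}\right).
\]
\item If $3d\geq2g-4$, then $\rho_g^d\leq Cd^{-1/4}q(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the Hardy--Ramanujan asymptotics~\cite{HR18}
\[
p(d)\sim\frac{\exp(\pi\sqrt{2d/3})}{4\sqrt3\,d},\qquad
q(d)\sim\frac{\exp(\pi\sqrt{d/3})}{4\cdot3^{1/4}\,d^{3/4}}.
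\]
Since $\sqrt d-\sqrt{d-n}\geq n/(2\sqrt d)$, there are absolute constants $c,C'>0$ with
\[
q(d-n)\leq C'\exp(-cn/\sqrt d)\,q(d),\qquad0\leq n\leq d.
\]
Here the ratio of the polynomial factors is bounded for $n\leq d/2$, and for $n>d/2$ it is absorbed by decreasing $c$.

For odd $e$, exactly $q(d-em)$ partitions of $d$ into odd parts contain the part $e$ at least $m$ times. So the mean length of a partition of $d$ into odd parts is
\[
\frac1{q(d)}\sum_{\substack{e\text{ odd},\ m\geq1\\ em\leq d}}q(d-em)
\leq C'\sum_{e\geq1}\frac1{\exp(ce/\sqrt d)-1}=O(\sqrt d\,\log d).
\]
By Markov's inequality, the proportion of these partitions of length greater than $(2g-4-3d)/3$ is $O\big(\sqrt d\log d/(2g-4-3d)\big)$. By corollary~\ref{cor:free}(3), every non-zero combination of the monomials given by the remaining partitions is detected. This proves (1).

For (2) we may assume $d\leq g-2$. Then $g-2-d\leq d/2$, and
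\[
\rho_g^d\leq\dim R^{g-2-d}(\M_g)\leq p(\lfloor d/2\rfloor)=O\big(d^{-1/4}q(d)\big).\qedhere
\]
\end{proof}

\begin{corollary}
As $g\to\infty$,
\[
\dim\Lambda_g^*\ \geq\ \sum_d\rho_g^d=\exp\Big(\big(\tfrac{\pi\sqrt2}3+o(1)\big)\sqrt g\Big).
\]
\end{corollary}

\begin{proof}
For the lower bound on the sum, take $d=\lfloor2g/3-g^{3/4}\rfloor$ in theorem~\ref{thm:dimension}(1). For the upper bound, use $\rho_g^d\leq q(d)$ for $d\leq2g/3$, and $\rho_g^d\leq p(g-2-d)$ for $2g/3<d\leq g-2$.
\end{proof}

\end{document}
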